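\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\type}{\operatorname{type}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\qbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}

\title{$A_1^{(1)}$-Grounded partitions at level $2$:\\ a short proof of the affine crystal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dombos and Jang found bracketing rules on the level $2$ grounded partitions of type $A_1^{(1)}$ which produce the crystal graphs of highest weights $2\Lambda_0$, $\Lambda_0+\Lambda_1$ and $2\Lambda_1$, together with explicit isomorphisms onto Kleshchev bipartitions. We give a short proof of this theorem. Raising the columns of a grounded partition by suitable amounts turns its colouring into a checkerboard. The isomorphism then becomes a horizontal cut, and the two bracket words to be compared differ only by adjacent matched pairs. We also deduce their $q$-series identities at levels $1$ and $2$ from a single evaluation due to Gauss.
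\end{abstract}

\section{Introduction}

In~\cite{DJ26}, Dombos and Jang defined blue and green arrows on grounded partitions at level $2$ and proved that the resulting graphs are affine crystal graphs. The central step of their proof compares two binary words by an induction with four initial and twelve inductive cases. Here we change coordinates so that the comparison can be read off directly, for both colours and all three highest weights at once. We begin with the background and the statements.

The crystal graph of an integrable highest weight module of type $A_1^{(1)}$ has two kinds of arrows. We call the $0$-arrows \emph{green} and the $1$-arrows \emph{blue}. Misra and Miwa~\cite[Theorem~4.7]{MM90} realised the level $1$ graphs on partitions. Taking tensor products leads to the model of Ariki and Mathas~\cite[Theorem~2.8 and Corollary~2.10]{AM00} on Kleshchev multipartitions, called the \emph{asymptotic model} in~\cite{DJ26}. In type $A_1^{(1)}$, its vertices have non-recursive descriptions due to Mathas~\cite{Mat98} and to Allen, Isaac, Moscariello, Muth, Uwase and Walton~\cite{AIM26}. The latter authors also relate it to two other models of $\cB(\infty)$.

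Grounded partitions come from a different realisation, the path model of Kang, Kashiwara, Misra, Miwa, Nakashima and Nakayashiki~\cite{KMN92}. They were defined by Dousse and Konan~\cite{DK19}, and the family considered here is due to Dousse, Hardiman and Konan~\cite{DHK25}. Kanade and Russell~\cite{KR25} put this family in bijection with tight cylindric partitions, and Dombos, Dousse and Jang~\cite{DDJ26} extended the bijection to type $A_n^{(1)}$.

\begin{definition}\label{def:grounded}
Let $x\in\{a,b,c\}$. A \emph{grounded partition} at level $2$ with \emph{ground} $0_x$ and \emph{length} $s\geq0$ is a sequence $(\pi_0,\pi_1,\dots,\pi_s)$ of integers labelled by $a$, $b$ or $c$, such that $\pi_0=0_x$, the other parts are positive, and each difference $\pi_{i+1}-\pi_i$ is given in terms of the two labels by
\[
M_2=\begin{array}{c|ccc}
  & a & b & c\\ \hline
a & 2 & 1 & 0\\
b & 1 & 0 & 1\\
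c & 0 & 1 & 2
\end{array}\,.
\]
Let $\cP_{2,b}$ consist of the grounded partitions with ground $0_b$. Let $\cP_{2,ac}$ consist of those with ground $0_a$ and even length and those with ground $0_c$ and odd length. Exchanging $a$ and $c$ gives $\cP_{2,ca}$.
\end{definition}

The graphs $\cB^{\cP}_{2,x}$ of Dombos and Jang, the asymptotic models $\cB^{\cA}_{2,x}$ and the map $\delta$ are defined in Section~\ref{section:crystal}. The following statement collects the results of~\cite[Section~2]{DJ26}.

\begin{theorem}\label{thm:main}
Let $x\in\{b,ac,ca\}$. The vertex set of $\cB^{\cP}_{2,x}$ is $\cP_{2,x}$, and $\delta$ is an isomorphism of edge-coloured directed graphs from $\cB^{\cP}_{2,x}$ to $\cB^{\cA}_{2,x}$. Consequently, $\cB^{\cP}_{2,b}$, $\cB^{\cP}_{2,ac}$ and $\cB^{\cP}_{2,ca}$ are the crystal graphs of type $A_1^{(1)}$ and highest weights $\Lambda_0+\Lambda_1$, $2\Lambda_1$ and $2\Lambda_0$, respectively.
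\end{theorem}

The coloured diagrams, the rules for the arrows and the map $\delta$ are all due to Dombos and Jang. The new ingredient is the raised diagram of Proposition~\ref{prop:raise}. The only result we quote in proving Theorem~\ref{thm:main} is that the asymptotic model is a crystal graph (Theorem~\ref{thm:AM}), on which~\cite{DJ26} also relies.

Dombos and Jang went on to cut their graphs into strings and obtained three $q$-series identities. Write $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$ for $0\leq n\leq\infty$, and
\[
[n]_q=\frac{1-q^n}{1-q},\qquad
\qbin{n}{k}_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}},\qquad
Y_q(n,k)=\frac{[n-k+1]_q}{[n+1]_q}\qbin{n+k}{k}_q .
\]

\begin{theorem}\label{thm:level1}
The following identities hold:
\begin{align*}
(-q;q)_\infty
&=\sum_{n\geq k\geq0} q^{n(2n-1)+3k}\,\frac{Y_{q^2}(2n-k,k)}{(q^2;q^2)_{2n}}\,[2(n-k)+1]_q\\
&=\sum_{n\geq k\geq0} q^{n(2n+1)+3k}\,\frac{Y_{q^2}(2n+1-k,k)}{(q^2;q^2)_{2n+1}}\,[2(n-k)+2]_q .
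\end{align*}
\end{theorem}

\begin{theorem}\label{thm:level2}
The following identity holds:
\[
\frac{(-q;q^2)_\infty}{(q;q^2)_\infty}
=\sum_{n\geq k\geq0} q^{2k+(n-k)^2}\,\frac{Y_{q^4}(n,k)}{(q^2;q^2)_{n+k}}\,[2(n-k)+2]_q .
\]
\end{theorem}

Section~\ref{section:crystal} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{section:series}, we derive Theorems~\ref{thm:level1} and~\ref{thm:level2} from one finite sum. That derivation does not use crystals; for the interpretation of the summands in terms of strings, see~\cite[Section~3]{DJ26}.

\section{The crystal graphs at level $2$}\label{section:crystal}

In this section, we recall the two models, introduce the raised diagram, and use it to compare their arrows. Exchanging $a$ with $c$ and green with blue turns every object of the case $ac$ into the corresponding object of the case $ca$. It therefore suffices to treat the cases $b$ and $ac$. We put
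\[
\epsilon=1\ \text{ in the case } b,\qquad \epsilon=0\ \text{ in the case } ac,
\]
and drop the subscripts from $\cP$, $\cB^{\cP}$ and $\cB^{\cA}$. The cell $(r,j)$ lies in row $r$ and column $j$, with rows numbered downwards. The letter $\gamma$ denotes either colour.

In a binary word, we match $0$s with later $1$s as left and right brackets. The unmatched letters read $1\cdots10\cdots0$, and they are separated by fully matched factors, each of which is empty or begins with $0$ and ends with $1$. This gives three standard facts.
\begin{itemize}
\item[(B1)] Inserting a factor $01$ does not change the set of unmatched letters.
\item[(B2)] The leftmost unmatched $0$ is not immediately preceded by a $0$. The rightmost unmatched $1$ is not immediately followed by a $1$.
\item[(B3)] If the rightmost unmatched $1$ is changed to $0$, it becomes the leftmost unmatched $0$.
\end{itemize}

\begin{definition}\label{def:asymptotic}
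Colour the Young diagrams of two partitions $\lambda^{(1)}$ and $\lambda^{(2)}$ as checkerboards. The position $(1,1)$ is blue in $\lambda^{(2)}$. In $\lambda^{(1)}$, it is green if $\epsilon=1$ and blue if $\epsilon=0$. List the addable and removable cells of colour $\gamma$ from bottom to top, first in $\lambda^{(2)}$ and then in $\lambda^{(1)}$. Writing $0$ for an addable cell and $1$ for a removable cell gives the word $\type_\gamma(\lambda^{(1)},\lambda^{(2)})$. If it has an unmatched $0$, the \emph{$\gamma$-arrow} from the pair adds the cell of the leftmost one. The graph generated from $(\emptyset,\emptyset)$ by these arrows is $\cB^{\cA}$.
\end{definition}

\begin{theorem}[\cite{MM90}, {\cite[Theorem~2.8 and Corollary~2.10]{AM00}}]\label{thm:AM}
The graph $\cB^{\cA}$ is the crystal graph of type $A_1^{(1)}$ and highest weight $\Lambda_{1-\epsilon}+\Lambda_1$.
\end{theorem}

For a partition with distinct column lengths, the removable and addable cells are the bottom cell of each column, the cell below it, and the top cell of the first empty column. As in~\cite{DJ26}, we may then read them column by column, from left to right.

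\begin{definition}\label{def:diagram}
Call column $j\geq0$ an \emph{$ac$-column} if $j\equiv\epsilon\pmod 2$, and a \emph{$b$-column} otherwise. A \emph{diagram} is a Young diagram with green and blue cells, bordered by an infinite auxiliary column $0$ whose top cell is green. We require that colours alternate down every column, and that every cell of a $b$-column $j\geq1$ differs in colour from its left neighbour.

The \emph{entry} of a cell in a $b$-column is $b$. In an $ac$-column, it is $a$ for a green cell and $c$ for a blue cell. Each nonempty row gives a part, labelled by its last entry. The first empty row gives a ground, labelled by its entry in column $0$. The diagram is \emph{grounded} if these parts, read upwards, form a grounded partition.
\end{definition}

For $\epsilon=1$, the colours in column $0$ are only a convenient convention. For both values of $\epsilon$, the ground of a diagram is the one prescribed for $\cP$ in Definition~\ref{def:grounded}. Conversely, let $\pi\in\cP$. By the form of $M_2$, the parts labelled $a$ or $c$ are those congruent to $\epsilon$ modulo $2$. No such size up to the largest part is skipped, and equal parts of such a size have alternating labels. The labels therefore determine the colours of the $ac$-columns, and these determine the $b$-columns. Thus we may identify $\cP$ with the set of grounded diagrams.

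\begin{definition}\label{def:graph}
Let $\pi$ be a diagram with columns $1,\dots,w$. The $j$th letter of $\type_\gamma(\pi)$, for $j\leq w$, is $1$ if the bottom cell of column $j$ has colour $\gamma$, and $0$ otherwise. These letters are followed by a suffix which depends on the entry of the cell $(1,w)$:
\[
\begin{array}{c|ccc}
 & a & b & c\\ \hline
\gamma=\text{blue} & 00 & 0 & \text{empty}\\
\gamma=\text{green} & \text{empty} & 0 & 00
\end{array}
\]
If there is an unmatched $0$ and the leftmost one is the $j$th letter, the \emph{$\gamma$-arrow} from $\pi$ adds a cell of colour $\gamma$ at the bottom of column $j$. The graph generated from the empty diagram by these arrows is $\cB^{\cP}$.
\end{definition}

We now change coordinates. Let $\pi$ be a diagram with column lengths $h_1\geq\dots\geq h_w\geq1$. Call column $j\geq1$ a \emph{repeat} if its top cell has the same colour as that of column $j-1$. The two columns then agree in every common row. A diagram is determined by its shape and its repeats
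\[
p_1<\dots<p_k,
\]
which can be any set of $ac$-columns between $1$ and $w$.

Let $s_j$ be the number of repeats $p_i\leq j$. The \emph{raised diagram} $\widehat\pi$ is obtained by moving each column $j$ up by $s_j$ rows. Column $j$ of $\widehat\pi$ thus runs from row $1-s_j$ down to row
\[
m_j=h_j-s_j.
\]

\begin{proposition}\label{prop:raise}
A cell $(t,j)$ of $\widehat\pi$ is blue if and only if $t+j$ is even. The map $\pi\mapsto(m,p)$ is a bijection from $\cP$ to the set of pairs of integer sequences, possibly empty, such that
\begin{equation}\label{eq:data}
m_1>\dots>m_w\geq1-k,\qquad 1\leq p_1<\dots<p_k\leq w,\qquad p_i\equiv\epsilon\pmod2 .
\end{equation}
\end{proposition}

\begin{proof}
The top cell of column $j$ moves to $(1-s_j,j)$. From column $j-1$ to column $j$, both its colour and the parity of $1-s_j+j$ change, unless $j$ is a repeat, in which case neither does. Since $(1,0)$ is green and colours alternate down columns, the first claim follows.

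Consider two consecutive rows of a diagram, of lengths $n'\geq n$, where the lower one may be the first empty row. We claim that they satisfy the difference condition if and only if the columns $n+2,\dots,n'$ are all repeats. If $n'-n\leq1$, both conditions hold automatically. If $n'-n\geq3$, or if $n'-n=2$ and $n$ is a $b$-column, both fail. In the remaining case, $n'=n+2$ and $n+1$ is a $b$-column, so the last cell of the lower row has the colour of cell $n+1$ of the upper row. The two labels are therefore equal exactly when $n+2$ is a repeat.

Hence a diagram is grounded if and only if $h_j=h_{j+1}$ occurs only when $j+1$ is a repeat. In other words, we need $h_j-h_{j+1}\geq0$ when $j+1$ is a repeat, and $h_j-h_{j+1}\geq1$ otherwise. In both cases, this says that $m_j>m_{j+1}$. Finally, $h_w\geq1$ says that $m_w\geq1-k$.
\end{proof}

We extend the checkerboard colouring of $\widehat\pi$ to the whole plane. For $\pi\in\cP$ and $0\leq i\leq k$, let $w_i$ be the number of $j$ with $m_j\geq1-i$. By~\eqref{eq:data},
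\begin{equation}\label{eq:steps}
w_i-w_{i-1}\in\{0,1\}\qquad\text{and}\qquad w_k=w .
\end{equation}
For $1\leq i\leq k$, row $1-i$ of $\widehat\pi$ contains the top cell of column $p_i$, and it runs from column $p_i$ to column $w_i$.

\begin{definition}\label{def:delta}
Cut $\widehat\pi$ between rows $0$ and $1$. The lower piece is a partition $\lambda^{(2)}$, with column lengths $m_1>\dots>m_{w_0}$. The rows $0,-1,\dots,1-k$ of the upper piece become the columns $1,2,\dots,k$ of $\lambda^{(1)}$, so that column $i$ has length
\[
l_i=w_i-p_i+1 .
\]
We set $\delta(\pi)=(\lambda^{(1)},\lambda^{(2)})$.
\end{definition}

This is the map of~\cite{DJ26}. Indeed, drawn back in $\pi$, a row of $\widehat\pi$ is a strip of alternating colours which steps to the right, and also one row down at each repeat. These are the horizontal strips of~\cite{DJ26}, and the upper and lower pieces are the sets called $S_1$ and $S_2$ there.

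\begin{example}\label{ex:main}
Let $\epsilon=1$ and $\pi=(0_b,1_c,1_a,2_b,3_c)$. The repeats are $1$ and $3$, and $m=(3,1,-1)$. Writing $\mathsf G$ and $\mathsf B$ for the colours, we have
\[
\pi=\begin{array}{ccc}
\mathsf G&\mathsf B&\mathsf B\\ \mathsf B&\mathsf G&\\ \mathsf G&&\\ \mathsf B&&
\end{array}
\qquad
\widehat\pi=\begin{array}{r|ccc}
-1&&&\mathsf B\\ 0&\mathsf G&\mathsf B&\\ \hline 1&\mathsf B&\mathsf G&\\ 2&\mathsf G&&\\ 3&\mathsf B&&
\end{array}
\qquad
\lambda^{(1)}=\begin{array}{cc}
\mathsf G&\mathsf B\\ \mathsf B&
\end{array}
\qquad
\lambda^{(2)}=\begin{array}{cc}
\mathsf B&\mathsf G\\ \mathsf G&\\ \mathsf B&
\end{array}
\]
The blue types of $\pi$ and $\delta(\pi)$ are $101$ and $10\,\underline{01}\,1$. Both green types are $01000$.
\end{example}

\begin{lemma}\label{lem:injective}
The partitions $\lambda^{(1)}$ and $\lambda^{(2)}$ have distinct column lengths, and they inherit the colourings of Definition~\ref{def:asymptotic}. The map $\delta$ is injective.
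\end{lemma}

\begin{proof}
The claims about $\lambda^{(2)}$ are clear. Since $p_{i+1}-p_i\geq2$ and $w_{i+1}-w_i\leq1$, we have $l_i>l_{i+1}$. The top cell of column $i$ of $\lambda^{(1)}$ comes from $(1-i,p_i)$, so it is blue exactly when $1-i+\epsilon$ is even, as required.

The pair $\delta(\pi)$ gives $k$, the numbers $l_i$, and $w_0$. As $w_i\equiv l_i+\epsilon-1\pmod2$, condition~\eqref{eq:steps} determines $w_1,\dots,w_k$ in turn, and hence all $p_i$. This recovers both pieces of $\widehat\pi$.
\end{proof}

To compare the types, we describe both by cells of the plane. The \emph{word} of a list of cells is obtained by keeping the cells of colour $\gamma$, and writing $1$ for a cell in $\widehat\pi$ and $0$ for a cell outside it. Let $p_*$ be the first $ac$-column after $w$. Put
\[
C_j=\{(m_j,j),\,(m_j+1,j)\},\qquad u=(1-k,w+1),\qquad v=(-k,p_*).
\]
Exactly one cell of $C_j$ has colour $\gamma$, so the order of these two cells is immaterial.

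\begin{lemma}\label{lem:type}
Let $\pi\in\cP$. Then $\type_\gamma(\pi)$ is the word of the list $C_1,\dots,C_w,u,v$, and $\type_\gamma(\delta(\pi))$ is obtained from it by inserting factors $01$.
\end{lemma}

\begin{proof}
The pair $C_j$ gives the $j$th letter of $\type_\gamma(\pi)$. The top cell of column $w$ is $(1-k,w)$, and $u$ has the opposite colour. If this top cell has entry $a$ or $c$, then $p_*=w+2$, and $u$ and $v$ have the same colour. If it has entry $b$, then $p_*=w+1$, and their colours differ. So $u$ and $v$ give the suffix in Definition~\ref{def:graph}.

Identify the cells of $\delta(\pi)$ with those of $\widehat\pi$, and the cell below a column of $\lambda^{(1)}$ with the cell after the corresponding row. Identify the top cell of the empty column $k+1$ of $\lambda^{(1)}$ with $v$; both are blue exactly when $k+\epsilon$ is even. Then $\type_\gamma(\delta(\pi))$ is the word of the list
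\[
\underbrace{C_1,\dots,C_{w_0},\ (1,w_0+1)}_{\lambda^{(2)}},\quad
\underbrace{(0,w_1),\,(0,w_1+1),\ \dots,\ (1-k,w_k),\,(1-k,w_k+1),\ v}_{\lambda^{(1)}} .
\]
The cell before $v$ is $u$. Group the $2k$ cells after $C_1,\dots,C_{w_0}$ into the consecutive pairs
\[
(2-i,\,w_{i-1}+1),\quad(1-i,\,w_i)\qquad(1\leq i\leq k).
\]
If $w_i=w_{i-1}+1$, this pair is $C_{w_i}$. By~\eqref{eq:steps}, such pairs give $C_{w_0+1},\dots,C_w$ in order. If $w_i=w_{i-1}$, the two cells are diagonal neighbours, so they have the same colour. The first lies outside $\widehat\pi$ and the second inside, so they contribute $01$ or nothing.
\end{proof}

\begin{lemma}\label{lem:arrows}
Let $\pi\in\cP$. A $\gamma$-arrow leaves $\pi$ if and only if one leaves $\delta(\pi)$. If $\pi\to\pi'$ is a $\gamma$-arrow, then $\pi'\in\cP$, and $\delta(\pi)\to\delta(\pi')$ is a $\gamma$-arrow.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:type} and (B1), the unmatched letters of the two types come from the same cells, in the same order. This proves the first claim. Suppose that the leftmost unmatched $0$ comes from the cell $x$.

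First, let $x=(m_j+1,j)$, or let $x=u$ and put $j=w+1$. If $j>1$, the left neighbour of $x$ is not the bottom cell of column $j-1$. Otherwise that cell, which does not have colour $\gamma$, would make the preceding letter a $0$, contrary to (B2). So~\eqref{eq:data} still holds after we increase $m_j$ by one, or append $m_{w+1}=1-k$, respectively.

Next, let $x=v$. By (B2), $u$ does not have colour $\gamma$. Hence $p_*=w+1$, and $v$ gives the $(w+1)$th letter. Now~\eqref{eq:data} still holds after we append $m_{w+1}=-k$ and $p_{k+1}=w+1$.

In each case, Proposition~\ref{prop:raise} shows that $\widehat\pi\cup\{x\}$ is the raised diagram of an element of $\cP$. This element is $\pi$ with a cell of colour $\gamma$ added in the column prescribed by Definition~\ref{def:graph}, so it is $\pi'$. Cutting $\widehat\pi\cup\{x\}$ gives $\delta(\pi)$ with the cell $x$ added, which is the target of the $\gamma$-arrow from $\delta(\pi)$.
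\end{proof}

\begin{lemma}\label{lem:incoming}
Every nonempty $\pi\in\cP$ is the target of an arrow from an element of $\cP$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the colour of the bottom cell of column $1$, so that $\type_\gamma(\pi)$ begins with an unmatched $1$. Let $j$ be the position of the rightmost unmatched $1$. If $j<w$, then by (B2) the bottom cells of columns $j$ and $j+1$ differ in colour, so $m_j-m_{j+1}\geq2$. Hence removing the bottom cell of column $j$ preserves~\eqref{eq:data}: we decrease $m_j$ by one or, if $j=w$ and $h_w=1$, discard the last column. Call the result $\tau\in\cP$.

The word $\type_\gamma(\tau)$ is $\type_\gamma(\pi)$ with its $j$th letter changed to $0$. This is clear unless a column is discarded. In that case, the last entry of the first row moves one step along $c\to b\to a$ if $\gamma$ is blue, and along $a\to b\to c$ if $\gamma$ is green. The suffix thus gains a $0$ in place of the lost $1$. By (B3), $\tau\to\pi$ is a $\gamma$-arrow.
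\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:arrows}, every vertex of $\cB^{\cP}$ lies in $\cP$. By Lemma~\ref{lem:incoming} and induction on the number of cells, every element of $\cP$ is a vertex. The map $\delta$ sends $\emptyset$ to $(\emptyset,\emptyset)$, and by Lemma~\ref{lem:arrows} it matches the arrows leaving $\pi$ with those leaving $\delta(\pi)$. Its image is therefore the vertex set of $\cB^{\cA}$. Since it is injective by Lemma~\ref{lem:injective}, it is an isomorphism. Theorem~\ref{thm:AM} now identifies $\cB^{\cP}$ with the crystal graph of highest weight $\Lambda_{1-\epsilon}+\Lambda_1$.
\end{proof}

\section{The identities at levels $1$ and $2$}\label{section:series}

We use the $q$-binomial theorem and two expansions of Euler~\cite[Theorem~2.1 and Corollary~2.2]{And76}:
\begin{equation}\label{eq:classical}
\sum_{N\geq0}\frac{(y;q)_N\,z^N}{(q;q)_N}=\frac{(yz;q)_\infty}{(z;q)_\infty},\qquad
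\sum_{N\geq0}\frac{z^N}{(q;q)_N}=\frac1{(z;q)_\infty},\qquad
\sum_{N\geq0}\frac{q^{\binom N2}z^N}{(q;q)_N}=(-z;q)_\infty .
\end{equation}
All three identities follow from the next lemma. It reduces to an evaluation of Gauss~\cite{Gau11}, whose usual proof we include.

\begin{lemma}\label{lem:finite}
For $N\geq0$,
\[
T_N(q):=\sum_{0\leq k\leq N/2}q^{3k}\,Y_{q^2}(N-k,k)\,[N-2k+1]_q=(-q;q)_N .
\]
\end{lemma}

\begin{proof}
With the convention that a $q$-binomial coefficient with lower index $-1$ vanishes, the definitions give
\[
q^{2k}\,Y_{q^2}(N-k,k)=\qbin{N}{k}_{q^2}-\qbin{N}{k-1}_{q^2},\qquad
q^k\,[N-2k+1]_q=\sum_{j=k}^{N-k}q^j .
\]
For fixed $j$, the sum over $0\leq k\leq\min(j,N-j)$ telescopes, so
\[
T_N(q)=\sum_{j=0}^N q^j\qbin{N}{j}_{q^2}.
\]
By the second formula in~\eqref{eq:classical},
\[
\sum_{N\geq0}\frac{T_N(q)\,z^N}{(q^2;q^2)_N}
=\frac1{(z;q^2)_\infty(zq;q^2)_\infty}
=\frac1{(z;q)_\infty}
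=\sum_{N\geq0}\frac{z^N}{(q;q)_N}.
\]
Hence $T_N(q)=(q^2;q^2)_N/(q;q)_N=(-q;q)_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level1}]
Put $N=2n$ in the first sum and $N=2n+1$ in the second. By Lemma~\ref{lem:finite}, they become the sums of
\[
\frac{q^{\binom N2}\,T_N(q)}{(q^2;q^2)_N}=\frac{q^{\binom N2}}{(q;q)_N}
\]
over even and over odd $N\geq0$, respectively. By the third formula in~\eqref{eq:classical} with $z=\pm1$, their sum is $2(-q;q)_\infty$ and their difference is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level2}]
From the definitions,
\[
Y_{q^4}(n,k)=q^{4k(n-1)}\,Y_{q^{-4}}(n,k),\qquad
[2(n-k)+2]_q=(1+q)\,q^{2(n-k)}\,[n-k+1]_{q^{-2}} .
\]
With $N=n+k$, we have $2k+(n-k)^2+4k(n-1)+2(n-k)=N^2+2N-6k$. By Lemma~\ref{lem:finite}, the terms with a given $N$ therefore add up to
\[
(1+q)\,\frac{q^{N^2+2N}\,T_N(q^{-2})}{(q^2;q^2)_N}
=(1+q)\,\frac{q^N(-q^2;q^2)_N}{(q^2;q^2)_N}.
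\]
By the first formula in~\eqref{eq:classical}, the sum over $N$ is
\[
(1+q)\,\frac{(-q^3;q^2)_\infty}{(q;q^2)_\infty}=\frac{(-q;q^2)_\infty}{(q;q^2)_\infty}. \qedhere
\]
\end{proof}

\end{document}
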